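\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{remark}[thm]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Hunt's Formula and Polynomial Growth]{Hunt's Formula for Compact Quantum Groups\\ of Polynomial Growth}
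\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hunt formula for every compact matrix quantum group of polynomial growth. Generating functionals correspond one-to-one to pairs consisting of a positive functional, which describes the jumps, and a `quasi-gaussian' part. The latter lives on the maximal Kac quantum subgroup and depends on finitely many parameters. It comes from the first cohomology of the finite-dimensional representations, whose total size we bound, sharply, by the degree of growth. We determine when `quasi' may be dropped, and we classify the L\'evy processes on $SU_{-1}(N)$ and $U_{-1}(N)$, where it may not. The formula fails if the growth is only subexponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Hunt \cite{Hunt}, the generator of a L\'evy process on a compact Lie group $G$ has the form
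$$
\psi(a)~=~\psi_G(a)+\int_{G\setminus\{e\}}(\cP a)(g)\,d\mathcal L(g).
$$
Here $\psi_G$, the gaussian part, is a differential operator of order at most two evaluated at $e$, the projection $\cP$ removes the first order Taylor polynomial, and the measure $\mathcal L$ records the jumps. If $\Lambda\ge0$ vanishes only at $e$, and there exactly to second order, then $\nu=\Lambda\mathcal L$ is a finite measure. So a L\'evy process is specified by finitely many numbers and a finite measure with no atom at $e$.

Sch\"urmann's theory \cite{Sch} lets one ask for such a description on a compact quantum group. Sch\"urmann and Skeide \cite{SS} obtained it for $SU_q(2)$, and Skeide \cite{Ske} treated $SU_{-1}(2)$. The work closest to ours is that of Franz, Kula, Lindsay, and Skeide \cite{FKLS}. They show that on $SU_q(N)$ and $U_q(N)$, $0<q<1$, every generating functional is a gaussian one plus a jump part, by computing with the commutation relations. Some hypothesis on the quantum group is needed: even splitting off the gaussian part can be impossible \cite{FGT,DFKS}.

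We show that one hypothesis suffices, namely that the coefficient algebra $A$ of the quantum group $\G$ is finitely generated and has finite Gelfand--Kirillov dimension $D(\G)$. This depends only on the fusion rules and the dimensions of the irreducible corepresentations. It therefore holds for every deformation of a compact Lie group that preserves these data, for all closed quantum subgroups of such deformations, and also for duals of finitely generated virtually nilpotent groups. Theorem \ref{count} gives the sharp bound
$$
\sum_{\pi}\dim\pi\cdot\dim H^1(\pi)~\le~D(\G),
$$
where $\pi$ runs over the finite-dimensional irreducible representations of $A$. Call \emph{exceptional} the counit and the finitely many $\pi$ that contribute to the sum. Our main result, Theorem \ref{main}, says that every generating functional can be written uniquely as
$$
\psi(a)~=~\psi_Q(a)+\lim_{t\downarrow0}\nu\bigl((\Lambda+t)^{-1/2}\,\cP(a)\,(\Lambda+t)^{-1/2}\bigr).
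$$
Here $\Lambda$ is a fixed positive element of $A$, and $\nu$ is an arbitrary positive functional with no atom at an exceptional representation. The quasi-gaussian part $\psi_Q$ involves only exceptional representations and ranges over a finite-dimensional cone.

The formula ``gaussian part plus jump part'' holds if and only if the counit is the only exceptional representation (Corollary \ref{strict}). This can be read off the maximal Kac quantum subgroup, and it is the case whenever that subgroup is classical. The quantum groups of \cite{FKLS} and the other $q$-deformations are instances. On $SU_{-1}(N)$ and $U_{-1}(N)$ there are $\binom N2$ further exceptional characters, and Theorem \ref{minus} describes their contribution explicitly. This answers the first three problems in \cite[Section 7]{FKLS}.

The methods come from geometric group theory. Proposition \ref{approx} is a quantum version of Shalom's property $H_{FD}$ \cite{Sha04}. For discrete groups, averaging cocycles over controlled F\o lner sets goes back to de Cornulier, Tessera, and Valette \cite{CTV}, and Chifan and Sinclair \cite{CS} combined it with a weak mean ergodic theorem. We follow this scheme. The main new obstacle is that the Haar state need not be a trace, and Lemma \ref{transp} overcomes it. The covariance operators of Section \ref{secQ} are those used for groups by Ozawa \cite{Oza} and by Erschler and Ozawa \cite{EO}. The bound itself is in the spirit of the results of Li and Tam \cite{LT} and Kleiner \cite{Kle} on harmonic functions. Its proof imitates the monotonicity formula for minimal submanifolds.

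Section \ref{secP} fixes notation and contains the reduction to the Kac part. Section \ref{secQ} treats finite-dimensional representations, and Section \ref{secD} all the others. The main theorem follows in Section \ref{secM}. Section \ref{secE} is about deformations of Lie groups, and Section \ref{secF} gives two counterexamples and two questions.

\medskip\noindent
{\bf Conventions.} Throughout, $\G$ is a compact matrix quantum group and $A$ is its Hopf $*$-algebra, with comultiplication $\Delta$, counit $\e$, antipode $S$ and Haar state $h$. Representations are unital $*$-representations of $A$ on Hilbert spaces; they are automatically bounded. Corepresentations are finite-dimensional and unitary. Inner products are linear in the second variable, and $\tr$ is the normalized trace.

\section{Preliminaries}\label{secP}

\subsection{Generating functionals and Sch\"urmann triples}\label{triples}

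The facts in this subsection can be found in \cite[Section 2]{FKLS}. Let $K_n$ be the span of the products of $n$ elements of $\ker\e$. A \hl{generating functional} is a hermitian linear functional $\psi$ on $A$ with $\psi(1)=0$ and $\psi(a^*a)\ge0$ for $a\in K_1$. It is \hl{gaussian} if it vanishes on $K_3$. We fix a hermitian projection $\cP$ from $A$ onto $K_2$ with $\cP(1)=0$.

A \hl{cocycle} for a representation $\pi$ on $H$ is a linear map $\eta\colon A\to H$ with
$$
\eta(ab)~=~\pi(a)\eta(b)+\eta(a)\e(b).
$$
The \hl{coboundary} of $f\in H$ is $\partial f\colon a\mapsto\pi(a)f-\e(a)f$, and $H^1(\pi)$ is the space of cocycles modulo coboundaries. A pointwise limit of coboundaries is \hl{approximately inner}. We call $(\pi,\eta,\psi)$ a \hl{Sch\"urmann triple}, and say that the linear functional $\psi$ \hl{completes} $\eta$, if $\psi(1)=0$ and
$$
\psi(a^*b)~=~\ip{\eta(a)}{\eta(b)}\qquad(a,b\in K_1).
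$$
Then $\psi\circ\cP$ is a generating functional that also completes $\eta$. Each generating functional has a triple in which $\eta$ is \hl{cyclic}, that is, has dense range. This \hl{GNS-triple} is unique up to unitary equivalence and is contained in every other triple of the functional.

If $\partial f_n\to\eta$ pointwise, then $\ip{f_n}{\pi(\cP(\cdot))f_n}$ converges pointwise to a generating functional that completes $\eta$. Functionals obtained in this way are \hl{jump parts}.

The \hl{gaussian component} of a cocycle is its projection onto the largest subspace on which $\pi$ is a multiple of $\e$. If that subspace is zero, the cocycle is \hl{completely non-gaussian}. Following \cite{FGT}, $\G$ has property (AC), (GC), or (NC) if, respectively, all cocycles, all cocycles for multiples of $\e$, or all completely non-gaussian cocycles can be completed. It has the L\'evy-Khintchine property (LK) if, whenever a cocycle can be completed, so can its gaussian component.

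\subsection{Corepresentations and growth}

Let $u^\alpha$ run through representatives of the irreducible corepresentations, with dimensions $d_\alpha$ and characters $\chi_\alpha=\sum_iu^\alpha_{ii}$. We give $A$ the inner product $\ip ab=h(a^*b)$. By Woronowicz's orthogonality relations (see \cite[Chapter 1]{NT}), we may arrange that the $u^\alpha_{ij}$ form an orthogonal basis of $A$ and that
\begin{equation}\label{orth}
\|u^\alpha_{ij}\|^2=m^\alpha_i,\qquad\sum_im^\alpha_i=1,\qquad S^2(u^\alpha_{ij})=\frac{m^\alpha_j}{m^\alpha_i}\,u^\alpha_{ij},
\end{equation}
with numbers $m^\alpha_i>0$. In particular, the $\chi_\alpha$ are orthonormal.

Fix a direct sum $u$ of finitely many $u^\alpha$ that contains the trivial corepresentation, is equivalent to its conjugate, and whose entries generate $A$ as an algebra. Let $d$ be its dimension and $\chi=\chi^*$ its character. Put
$$
x_{ij}:=u_{ij}-\delta_{ij}1,\qquad\Lambda:=\sum_{i,j}x_{ij}^*x_{ij}=2(d-\chi).
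$$
Thus $\pi(\Lambda)$ is injective if and only if $\pi$ does not contain $\e$. A cocycle is determined by its values on the $x_{ij}$, and convergence of cocycles on the $x_{ij}$ implies pointwise convergence.

Let $|\alpha|$ be the least $n$ with $u^\alpha\subset u^{\otimes n}$, and let $A_n$ be the span of the entries of $u^{\otimes n}$. Put
$$
V(n):=\dim A_n=\sum_{|\alpha|\le n}d_\alpha^2,\qquad D(\G):=\limsup_{n\to\infty}\frac{\log V(n)}{\log n}.
$$
The number $D(\G)$ is the Gelfand--Kirillov dimension of $A$ and does not depend on $u$. We say that $\G$ has \hl{polynomial growth} if it is finite; see \cite{DPR}.

Let $\eta$ be a cocycle for $\pi$ and $v$ a corepresentation of dimension $d_v$. We regard $\eta(v)$ as the operator $\C^{d_v}\to\C^{d_v}\otimes H$ given by $e_j\mapsto\sum_ie_i\otimes\eta(v_{ij})$. Applying $\eta$ to $v^*v=1$, and using that $\pi(v)$ is unitary, we get
\begin{equation}\label{adj}
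\eta(v_{ji}^*)=-\sum_k\pi(v_{ki})^*\eta(v_{kj}),\qquad\sum_{i,j}\|\eta(v_{ij}^*)\|^2=\sum_{i,j}\|\eta(v_{ij})\|^2.
\end{equation}
For a second corepresentation $w$, the cocycle identity and \eqref{adj} give
\begin{equation}\label{XY}
\begin{gathered}
\eta(v\otimes w)=X+Y,\qquad X:=\eta(v)_{13},\quad Y:=\pi(v)_{13}\,\eta(w)_{23},\\
(X^*Y)_{(i,k),(j,l)}=-\ip{\eta(v_{ij}^*)}{\eta(w_{kl})}.
\end{gathered}
\end{equation}
Hence $\|\eta(v\otimes w)\|\le\|\eta(v)\|+\|\eta(w)\|$. Since $v\mapsto\eta(v)$ respects direct sums and unitary equivalence,
\begin{equation}\label{lin}
\|\eta(u^\alpha)\|~\le~|\alpha|\,\|\eta(u)\|.
\end{equation}
Finally, applying $S$ to the unitarity relations, with $S(v_{ij})=v_{ji}^*$, gives
\begin{equation}\label{tw}
\sum_kv_{jk}^*S^2(v_{ik})~=~\delta_{ij}1~=~\sum_kS^2(v_{ki})v_{kj}^*.
\end{equation}

\subsection{Sch\"urmann triples on the Kac part}

Let $J$ be the ideal generated by $(S^2-\id)(A)$, that is, by the $u^\alpha_{ij}$ with $m^\alpha_i\ne m^\alpha_j$. It is a Hopf $*$-ideal. The quotient $A/J$ defines the \hl{Kac part} $\K$ of $\G$, the largest closed quantum subgroup with $S^2=\id$; see \cite{Sol} and \cite[Section 2.3]{NY}. Clearly $D(\K)\le D(\G)$. A linear map on $A$ \hl{lives on} $\K$ if it vanishes on $J$.

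Part (1) of the next lemma is due to So\l tan \cite{Sol}. For gaussian functionals, the conclusion of (3) was obtained in \cite{FFS}.

\begin{lemma}\label{kac}
\leavevmode
\begin{enumerate}
\item Every finite-dimensional representation lives on $\K$.
\item If $\pi$ lives on $\K$, then so does every cocycle $\eta$ for $\pi$.
\item In that case, every functional $\psi$ that completes $\eta$ lives on $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=u^\alpha$ and $\lambda_{ij}=m^\alpha_j/m^\alpha_i$.

(1) The matrix $p_{ij}=\tr\pi(v_{ij}^*v_{ij})$ is doubly stochastic, so $\sum_{i,j}p_{ij}\log\lambda_{ij}=0$. By \eqref{tw}, $\sum_j\lambda_{ij}p_{ij}=1$. Hence $\sum_{i,j}p_{ij}(\lambda_{ij}-1-\log\lambda_{ij})=0$, which forces $\pi(v_{ij})=0$ whenever $\lambda_{ij}\ne1$.

(2) Applying $\eta$ to the first identity in \eqref{tw}, we get
$$
\eta(v_{ji}^*)=-\sum_k\pi(v_{jk})^*\eta(S^2(v_{ik})).
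$$
Since $\pi\circ S^2=\pi$, the second identity shows that the operator matrix $(\pi(v_{jk})^*)_{j,k}$ is an isometry. Together with \eqref{adj}, this gives $\sum_{i,j}(\lambda_{ij}^2-1)\|\eta(v_{ij})\|^2=0$. The map $\eta\circ S^{-2}$ is also a cocycle for $\pi$, so likewise $\sum_{i,j}(1-\lambda_{ij}^{-2})\|\eta(v_{ij})\|^2=0$. The difference is
$$
\sum_{i,j}(\lambda_{ij}-\lambda_{ij}^{-1})^2\|\eta(v_{ij})\|^2=0.
$$
So $\eta$, like $\pi$ and $\e$, vanishes on the generators of $J$. By the cocycle identity, it vanishes on $J$.

(3) We have $\eta\circ S^{\pm2}=\eta$ and $S^2(a^*)=S^{-2}(a)^*$. Hence $\psi\circ S^2-\psi$ vanishes on $K_2$ and at $1$. It is therefore a cocycle for $\e$, and by (2) it vanishes on $J$. This gives $\psi(v_{ij})=0$ if $\lambda_{ij}\ne1$. As $\eta(J)=0$ and $J=J^*$, the functional $\psi$ also vanishes on $K_1J$ and $JK_1$. So $\psi(J)=0$.
\end{proof}

\subsection{A key lemma}

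For a representation $\pi$ on $H$ and $T\in B(H)$, put
$$
\Phi(T):=\frac1d\sum_{i,j}\pi(u_{ij})T\pi(u_{ij})^*.
$$
Both of our main arguments use the following standard fact.

\begin{lemma}\label{key}
A positive Hilbert--Schmidt operator $T$ with $\Phi(T)=T$ commutes with $\pi(A)$. In particular, $T=0$ if $\pi$ has no nonzero finite-dimensional subrepresentation.
\end{lemma}

\begin{proof}
Unitarity of $u$ gives
$$
\sum_{i,j}\|\pi(u_{ij})T-T\pi(u_{ij})\|_2^2=2d\bigl(\Tr(T^2)-\Tr(T\Phi(T))\bigr)=0.
$$
The eigenspaces of $T$ for nonzero eigenvalues are then invariant, and they are finite-dimensional.
\end{proof}

\section{Quasi-gaussian generating functionals}\label{secQ}

In Sections \ref{secQ}--\ref{secE} we assume that $\G$ has polynomial growth, unless stated otherwise.

For the next two lemmas, suppose in addition that $S^2=\id$, and let $\eta$ be a cocycle for $\pi$ with $\eta(\chi)=0$. For a corepresentation $v$, define
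$$
T(v):=\frac1{d_v}\sum_{i,j}|\eta(v_{ij})\rangle\langle\eta(v_{ij})|\in B(H),\qquad r(v):=\sqrt{\Tr T(v)}.
$$
Thus $r(v)^2=\tr(\eta(v)^*\eta(v))$. We write $r(\alpha)$ for $r(u^\alpha)$. Fix $n\ge1$ and let $w=u^{\otimes n}$. Since $\eta(\chi^n)=0$, the mixed terms disappear when we expand $T(v\otimes w)$, and
\begin{equation}\label{cov}
T(v\otimes w)=T(v)+\frac1{d_v}\sum_{i,j}\pi(v_{ij})T(w)\pi(v_{ij})^*.
\end{equation}
Put $M:=\Tr T(w)$ and $\sigma:=\|T(w)\|$. Consider the Markov kernel
$$
p(\alpha,\beta):=\frac{d_\beta}{d_\alpha d_w}\cdot(\text{multiplicity of $u^\beta$ in $u^\alpha\otimes w$}).
$$
By Frobenius reciprocity, $d_\alpha^2\,p(\alpha,\beta)$ is symmetric in $\alpha$ and $\beta$. It vanishes unless $|\alpha|$ and $|\beta|$ differ by at most $n$.

\begin{lemma}\label{bessel}
Write $\delta=r(\beta)-r(\alpha)$. There are constants $c,C$ such that for all $\alpha$:
\begin{enumerate}
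\item $\sum_\beta p(\alpha,\beta)\bigl(r(\beta)^2-r(\alpha)^2\bigr)=M$.
\item $|\delta|\le c$ whenever $p(\alpha,\beta)\ne0$.
\item $r(\alpha)\sum_\beta p(\alpha,\beta)\,\delta^2\le\sigma\,r(\alpha)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=u^\alpha$ and $r=r(\alpha)$. Statement (1) is the trace of \eqref{cov}.

Let $E_\beta$ be the projection onto the $\beta$-isotypic subspace of $v\otimes w$, so that $\tr E_\beta=p(\alpha,\beta)$. We have
$$
v_{13}^*(E_\beta)_{12}v_{13}=w_{23}(E_\beta)_{12}w_{23}^*.
$$
Take the trace in the second leg and use $\sum_iw_{ik}w_{il}^*=\delta_{kl}1$, which is \eqref{tw} for $S^2=\id$. We find that $(\id\otimes\tr)(E_\beta)$ commutes with $v$, so it is a scalar.

For $E_\beta\ne0$, consider the state $\tr_\beta:=\tr(E_\beta\,\cdot\,)/\tr E_\beta$. With $X,Y$ as in \eqref{XY}, we have $X^*X=\eta(v)^*\eta(v)\otimes1$. Therefore
$$
\tr_\beta(X^*X)=r^2,\qquad\tr_\beta\bigl((X+Y)^*(X+Y)\bigr)=r(\beta)^2.
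$$
The triangle inequality gives (2) with $c=\|Y\|=\|\eta(w)\|$. Subtracting the two equations, we obtain
$$
2r\delta+\delta^2=2\operatorname{Re}\tr_\beta(X^*Y)+\tr_\beta(Y^*Y),
$$
hence $r|\delta|\le|\tr_\beta(X^*Y)|+c^2$. By Cauchy--Schwarz, \eqref{XY} and \eqref{adj},
$$
\sum_\beta p(\alpha,\beta)\,|\tr_\beta(X^*Y)|^2\le\tr(Y^*XX^*Y)=\frac1{d_\alpha}\sum_{i,j}\ip{\eta(v_{ij}^*)}{T(w)\eta(v_{ij}^*)}\le\sigma r^2.
$$
So $b:=(\sum_\beta p(\alpha,\beta)\delta^2)^{1/2}$ satisfies $b\le c$ and $rb\le\sqrt\sigma\,r+c^2$. It follows that $rb^2\le\sqrt\sigma\,rb+c^3\le\sigma r+\sqrt\sigma\,c^2+c^3$.
\end{proof}

These estimates force the quantum group to grow.

\begin{lemma}\label{mono}
$M\le\sigma D(\G)$.
\end{lemma}

\begin{proof}
We may assume $M>0$. For $0<s\le1$ and $0\le t\le1$, put
$$
g(\alpha):=e^{-s|\alpha|-t\,r(\alpha)},\qquad Z(t):=\sum_\alpha d_\alpha^2\,g(\alpha).
$$
By polynomial growth and \eqref{lin}, all sums below converge absolutely, and $-Z'(t)=\sum_\alpha d_\alpha^2\,g(\alpha)r(\alpha)$. The trivial corepresentation gives $Z(t)\ge1$. By Lemma \ref{bessel}(1) and symmetry,
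$$
MZ(t)=\frac12\sum_{\alpha,\beta}d_\alpha^2\,p(\alpha,\beta)\bigl(g(\alpha)-g(\beta)\bigr)\bigl(2r(\alpha)\delta+\delta^2\bigr).
$$
In every nonzero term, $g(\alpha)-g(\beta)=g(\alpha)(t\delta+O(s+t^2))$, uniformly, by Lemma \ref{bessel}(2). So Lemma \ref{bessel}(3) yields a constant $C'$, independent of $s$ and $t$, with
$$
\bigl(M-C'(s+t)\bigr)Z(t)~\le~-\bigl(\sigma t+C'(s+t^2)\bigr)Z'(t).
$$
Fix $\theta\in(0,1)$ so small that $\gamma:=(M-2C'\theta)/(\sigma+2C'\theta)>0$, and let $s<\theta^2$. For $s/\theta\le t\le\theta$ we get $\gamma Z(t)\le-tZ'(t)$. So $t^\gamma Z(t)$ is nonincreasing on this interval, and
$$
Z(0)~\ge~Z(s/\theta)~\ge~(\theta^2/s)^\gamma Z(\theta)~\ge~(\theta^2/s)^\gamma.
$$
On the other hand, $Z(0)=(1-e^{-s})\sum_kV(k)e^{-sk}=O(s^{-D'})$ as $s\to0$, for every $D'>D(\G)$. Hence $\gamma\le D(\G)$. Now let $\theta\to0$.
\end{proof}

We drop the assumption $S^2=\id$ again.

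\begin{thm}\label{count}
With $\pi$ running over the equivalence classes of finite-dimensional irreducible representations of $A$,
$$
\sum_\pi\dim\pi\cdot\dim H^1(\pi)~\le~D(\K)~\le~D(\G).
$$
\end{thm}

\begin{proof}
By Lemma \ref{kac}, we may assume $\G=\K$. Take finitely many inequivalent finite-dimensional irreducible representations $\pi_k$, and for each $k$ take cocycles $\eta_{k,l}$ that represent a basis of $H^1(\pi_k)$. We may assume $\eta_{k,l}(\chi)=0$. For $\pi_k=\e$ this holds because $\Lambda\in K_2$. Otherwise $\pi_k(\chi)-d$ is invertible, and we subtract a coboundary.

Let $\eta=\bigoplus_{k,l}\eta_{k,l}$. This is a cocycle for a representation $\pi$ of dimension $m=\sum_k\dim\pi_k\cdot\dim H^1(\pi_k)$, and we may assume $m>0$. By Schur's lemma and linear independence, no nonzero operator $E$ in the commutant $\pi(A)'$ satisfies $E\eta=0$.

By \eqref{cov}, $T(u^{\otimes n})=\sum_{j<n}\Phi^j(T(u))$. Also, $\Tr(E\Phi(T))=\Tr(ET)$ for all $E\in\pi(A)'$ and all $T$. So a subsequence of $T(u^{\otimes n})/n$ converges to a positive fixed point $T_\infty$ of $\Phi$, and $T_\infty\in\pi(A)'$ by Lemma \ref{key}. If $E$ is the projection onto $\ker T_\infty$, then $\Tr(ET(u))=\Tr(ET_\infty)=0$. Hence $E\eta=0$, and so $E=0$.

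We may therefore replace $\eta$ by the cocycle $T_\infty^{-1/2}\eta$. Then $T(u^{\otimes n})/n$ tends to the identity along the subsequence, so that $M/\sigma\to m$. Lemma \ref{mono} gives $m\le D(\G)$.
\end{proof}

Equality holds for compact Lie groups, where $H^1(\e)$ is the complexified Lie algebra. Theorem \ref{minus} will give noncommutative examples of equality.

\begin{defi}
The set $\cE$ of \hl{exceptional representations} consists of $\e$ and of the classes of finite-dimensional irreducible $\pi$ with $H^1(\pi)\ne0$. Put $I:=\bigcap_{\pi\in\cE}\ker\pi$. A generating functional is \hl{quasi-gaussian} if it vanishes on $K_1IK_1$.
\end{defi}

The set $\cE$ is finite by Theorem \ref{count}, and it is the same for $\G$ and $\K$ by Lemma \ref{kac}. If $\cE=\{\e\}$, then quasi-gaussian means gaussian.

\begin{cor}\label{quasi}
A generating functional is quasi-gaussian if and only if the representation in its GNS-triple is a direct sum of exceptional representations. The quasi-gaussian functionals live on $\K$ and span a finite-dimensional space.
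\end{cor}

\begin{proof}
We have $\psi(a^*bc)=\ip{\eta(a)}{\pi(b)\eta(c)}$ for $a,c\in K_1$. So $\psi$ is quasi-gaussian exactly when $\pi$ factors through $A/I$, which is a direct sum of matrix algebras indexed by $\cE$. Lemma \ref{kac} shows that $\psi$ then lives on $\K$. For each member of $\cE$, fix a basis $(\eta_l)$ of its finite-dimensional space of cocycles. The corresponding isotypic component of $\eta$ is $\sum_l\eta_l\otimes y_l$, with vectors $y_l$ in the multiplicity space. The restriction of $\psi$ to $K_2$ depends linearly on the Gram matrices of these vectors, and $K_2$ has finite codimension in $A$.
\end{proof}

\section{Decomposition}\label{secD}

\subsection{Almost invariant vectors}

The algebra $A$ acts by left multiplication on its Hilbert space completion $L^2(\G)$. We call $\xi\in A$ \hl{central} if it is a linear combination of the characters $\chi_\alpha$. Central elements are fixed by $S^2$.

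\begin{lemma}\label{folner}
There is a constant $C$ such that, for infinitely many integers $R\ge1$, there is a central unit vector $\xi_R\in A_{2R}$ with $\|x_{ij}\xi_R\|\le C/R$ for all $i,j$.
\end{lemma}

\begin{proof}
The multiplicities $N_{\alpha\beta}=\ip{\chi_\beta}{\chi\chi_\alpha}$ are symmetric and satisfy $\sum_\beta N_{\alpha\beta}d_\beta=d\,d_\alpha$. They vanish unless $|\alpha|$ and $|\beta|$ differ by at most one. Put $g(\alpha)=\max(2R-|\alpha|,0)$ and $\xi=\sum_\alpha g(\alpha)d_\alpha\chi_\alpha$. Then $\|\xi\|^2\ge R^2V(R)$, while
$$
\sum_{i,j}\|x_{ij}\xi\|^2=\ip\xi{\Lambda\xi}=\sum_{\alpha,\beta}N_{\alpha\beta}d_\alpha d_\beta\bigl(g(\alpha)-g(\beta)\bigr)^2\le d\,V(2R).
$$
By polynomial growth, $V(2R)/V(R)$ is bounded along a subsequence. Take $\xi_R=\xi/\|\xi\|$.
\end{proof}

Limits in $R$ will be taken along this subsequence. For a linear map $\vp$ on $A$, write $\hat\vp:=(\id\otimes\vp)\circ\Delta$. Let $\eta$ be a cocycle. For fixed $\alpha$ and $i$, the vectors $u^\alpha_{ij}$ are orthogonal and of equal length, and $\hat\eta$ acts on their span as $\eta(u^\alpha)$. So \eqref{lin} gives
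\begin{equation}\label{hat}
\|\hat\eta(y)\|\le n\,\|\eta(u)\|\,\|y\|\qquad(y\in A_n)
\end{equation}
in $L^2(\G)\otimes H$. On the vectors $\xi_R$, each coefficient of $\eta$ satisfies a better estimate.

\begin{lemma}\label{erg}
Suppose that $\pi$ has no nonzero finite-dimensional subrepresentation. Let $\eta$ be a cocycle for $\pi$, let $\zeta\in H$, and put $\vp=\ip\zeta{\eta(\cdot)}$. Then $\|\hat\vp(\xi_R)\|=o(R)$.
\end{lemma}

\begin{proof}
By \eqref{hat}, the vectors $\Theta_R:=\hat\eta(\xi_R)/R$ are bounded, and so are the vectors $\hat\eta(x_{ij}\xi_R)$. The cocycle identity gives
$$
\hat\eta(u_{ij}\xi_R)=\sum_k\bigl(u_{ik}\otimes\pi(u_{kj})\bigr)\hat\eta(\xi_R)+\sum_ku_{ik}\xi_R\otimes\eta(u_{kj}).
$$
Hence $\sum_k(u_{ik}\otimes\pi(u_{kj}))\Theta_R=\delta_{ij}\Theta_R+O(1/R)$. Multiplying by $u_{il}^*\otimes1$ and summing over $i$, we get
\begin{equation}\label{move}
\bigl(1\otimes\pi(u_{lj})\bigr)\Theta_R=(u_{jl}^*\otimes1)\Theta_R+O(1/R).
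\end{equation}
Define positive trace class operators $T_R$ on $H$ by $\Tr(T_RB)=\ip{\Theta_R}{(1\otimes B)\Theta_R}$ for $B\in B(H)$. By \eqref{move} and $\sum_{j,l}u_{jl}u_{jl}^*=d1$,
$$
\Tr(\Phi(T_R)B)=\Tr(T_RB)+O(\|B\|/R).
$$
The $T_R$ are bounded in trace norm, hence in Hilbert--Schmidt norm. Each of their weak cluster points in the Hilbert--Schmidt operators is positive and fixed by $\Phi$, so it is zero by Lemma \ref{key}. Therefore $\|\hat\vp(\xi_R)\|^2/R^2=\ip\zeta{T_R\zeta}\to0$.
\end{proof}

\subsection{Approximation of cocycles}

Lemma \ref{erg} controls $\ip y{\hat\vp(\xi_R)}$. We also need $\ip{\xi_R}{\hat\vp(y)}$. If $h$ is not a trace, comparing the two involves the ratios $m^\alpha_i/m^\alpha_j$, which are unbounded. But when $y$ is an eigenvector of $S^2$, only one ratio occurs.

\begin{lemma}\label{transp}
Let $\xi$ be central, and let $y\in A$ satisfy $S^2(y)=\lambda y$ with $\lambda>0$. Then, for every linear functional $\vp$,
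$$
|\ip\xi{\hat\vp(y)}|~\le~\lambda^{-1/2}\,\|y\|\,\|\hat\vp(\xi)\|.
$$
\end{lemma}

\begin{proof}
Write $\xi=\sum c_\alpha\chi_\alpha$ and $y=\sum y^\alpha_{kl}u^\alpha_{kl}$. By \eqref{orth},
\begin{gather*}
\ip\xi{\hat\vp(y)}=\sum_{\alpha,k,l}m^\alpha_k\,\bar c_\alpha\,y^\alpha_{kl}\,\vp(u^\alpha_{kl}),\\
\|y\|^2=\sum_{\alpha,k,l}m^\alpha_k\,|y^\alpha_{kl}|^2,\qquad\|\hat\vp(\xi)\|^2=\sum_{\alpha,k,l}m^\alpha_l\,|c_\alpha\vp(u^\alpha_{kl})|^2.
\end{gather*}
Moreover, $m^\alpha_k=m^\alpha_l/\lambda$ whenever $y^\alpha_{kl}\ne0$. Apply Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{approx}
If $\pi$ has no nonzero finite-dimensional subrepresentation, then every cocycle $\eta$ for $\pi$ is approximately inner.
\end{prop}

\begin{proof}
For $y,z\in A$, put $[y,z]:=(h\otimes\id)\bigl((y^*\otimes1)\Delta(z)\bigr)\in A$. Then $\vp([y,z])=\ip y{\hat\vp(z)}$ for every linear functional $\vp$. From $\sum_ku_{ki}^*u_{kl}=\delta_{il}1$ we get
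$$
u_{ij}[y,z]=\sum_k[u_{ki}y,u_{kj}z].
$$
Write $\xi=\xi_R$ and put $\omega_R:=[\xi,\xi]$. Then $\e(\omega_R)=1$ and
$$
x_{ij}\omega_R=[\xi,x_{ij}\xi]+[x_{ji}\xi,\xi]+\sum_k[x_{ki}\xi,x_{kj}\xi].
$$
Apply $\vp=\ip\zeta{\eta(\cdot)}$ for a fixed $\zeta\in H$. We have $S^2(x_{ij}\xi)=\lambda\,x_{ij}\xi$ with $\lambda>0$ depending only on $i$ and $j$. So Lemmas \ref{folner} and \ref{transp} bound the first two terms by a constant times $\|\hat\vp(\xi_R)\|/R$. This tends to zero by Lemma \ref{erg}. By \eqref{hat}, the last sum is $O(R\cdot R^{-2})$. We have shown that
$$
\eta(x_{ij})+\pi(x_{ij})\eta(\omega_R)=\eta(x_{ij}\omega_R)\longrightarrow0\quad\text{weakly}.
$$
Thus $(\eta(x_{ij}))_{i,j}$ lies in the weak closure of the subspace $\{(\pi(x_{ij})f)_{i,j}:f\in H\}$ of $H^{d^2}$. The weak closure of a subspace is its norm closure.
\end{proof}

\subsection{Decomposition of representations and cocycles}

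\begin{thm}\label{dec}
Every representation splits uniquely as $\pi=\pi_Q\oplus\pi_L$, where $\pi_Q$ is a direct sum of exceptional representations and $\pi_L$ contains none. Every cocycle for $\pi_Q$ lives on $\K$, and every cocycle for $\pi_L$ is approximately inner.
\end{thm}

\begin{proof}
The space of $\pi_Q$ is the sum of the isotypic subspaces of the members of $\cE$, and Lemma \ref{kac} applies to $\pi_Q$. By Zorn's lemma, $\pi_L$ is a direct sum of finite-dimensional irreducible representations and of one representation as in Proposition \ref{approx}. The former have $H^1=0$. So each component of a cocycle for $\pi_L$ is approximately inner, and the cocycle is a pointwise limit of finite sums of its components.
\end{proof}

\section{Parametrization of generating functionals}\label{secM}

In \cite[Section 5]{FKLS}, cocycles are parametrized by a completion of the representation space. Polar decomposition lets us use the space itself.

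\begin{prop}\label{param}
Let $\pi$ be a representation on $H$ that contains no exceptional representation. For $f\in H$ and $t>0$, put $f_t:=(\pi(\Lambda)+t)^{-1/2}f$. Then $\eta_f:=\lim_{t\downarrow0}\partial f_t$ exists pointwise, and $f\mapsto\eta_f$ is a linear bijection from $H$ onto the space of cocycles for $\pi$. For every intertwiner $W$ between two such representations, $W\eta_f=\eta_{Wf}$. The cocycle $\eta_f$ is cyclic if and only if the vector $f$ is cyclic.
\end{prop}

\begin{proof}
The operator $B\colon H\to H^{d^2}$, $Bf=(\pi(x_{ij})f)_{i,j}$, satisfies $B^*B=\pi(\Lambda)$, which is injective. So $B=U\pi(\Lambda)^{1/2}$ with an isometry $U$ onto $\overline{BH}$. By the spectral theorem, $Bf_t\to Uf$. By Theorem \ref{dec}, $\overline{BH}$ is the set of all families $(\eta(x_{ij}))_{i,j}$ with $\eta$ a cocycle. This proves the first claim, and the second is clear from the definition. In particular, a projection in $\pi(A)'$ annihilates $\eta_f$ if and only if it annihilates $f$, which gives the third.
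\end{proof}

\begin{defi}
A \hl{Khintchine functional} is a positive linear functional $\nu$ on $A$ whose GNS-representation $\pi_\nu$ contains no exceptional representation. With $f$ the cyclic vector of $\nu$, we put
$$
\psi_\nu(a):=\lim_{t\downarrow0}\ip{f_t}{\pi_\nu(\cP(a))f_t}=\lim_{t\downarrow0}\nu\bigl((\Lambda+t)^{-1/2}\,\cP(a)\,(\Lambda+t)^{-1/2}\bigr).
$$
In the last expression, $\nu$ is extended to the enveloping $C^*$-algebra of $A$.
\end{defi}

By Proposition \ref{param}, $\psi_\nu$ is a jump part with GNS-triple $(\pi_\nu,\eta_f,\psi_\nu)$.

\begin{thm}[Hunt's formula]\label{main}
Let $\G$ be a compact matrix quantum group of polynomial growth. Then
$$
(\psi_Q,\nu)~\longmapsto~\psi=\psi_Q+\psi_\nu
$$
is a bijection from the pairs consisting of a quasi-gaussian generating functional and a Khintchine functional onto the generating functionals on $\G$. The functional $\psi_\nu$ is a jump part. The functionals $\psi_Q$ live on the Kac part $\K$ and form a finite-dimensional cone. The exceptional representations satisfy $\sum_{\pi\in\cE}\dim\pi\cdot\dim H^1(\pi)\le D(\K)$.
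\end{thm}

\begin{proof}
In view of Theorem \ref{count} and Corollary \ref{quasi}, only bijectivity remains.

Let $(\pi,\eta,\psi)$ be a GNS-triple, and split $\eta=\eta_Q\oplus\eta_L$ according to Theorem \ref{dec}. Then $\eta_L$ is cyclic, so $\eta_L=\eta_f$ for a cyclic vector $f$ of $\pi_L$. Put $\nu=\ip f{\pi_L(\cdot)f}$. The hermitian functional $\psi-\psi_\nu$ completes $\eta_Q$. It is therefore a quasi-gaussian generating functional.

Conversely, suppose $\psi=\psi_Q+\psi_\nu$. The direct sum of the GNS-triples of $\psi_Q$ and $\psi_\nu$ is a triple for $\psi$. The two representations are disjoint, so every projection in the commutant of their sum is block diagonal. Hence the sum of the two cyclic cocycles is cyclic, and we have obtained the GNS-triple of $\psi$. By uniqueness in Theorem \ref{dec}, $\psi$ determines $(\pi_\nu,\eta_f)$ up to unitary equivalence. By Proposition \ref{param}, it determines $\nu$, and then also $\psi_Q$.
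\end{proof}

\begin{cor}\label{props}
Each of the properties {\normalfont(AC), (GC), (NC), (LK)} holds for $\G$ if and only if it holds for $\K$. It suffices to test it on representations that vanish on $I$.
\end{cor}

\begin{proof}
The component $\eta_L$ of a cocycle $\eta$ is completely non-gaussian and can always be completed. So $\eta$ can be completed if and only if $\eta_Q$ can, which proves the second statement. By Lemma \ref{kac}, representations vanishing on $I$ have the same cocycles and the same completions over $\G$ as over $\K$.
\end{proof}

To see that every exceptional representation is really needed, we use a known symmetrization; compare Vergnioux's construction in \cite{Kyed}. It requires no growth condition.

\begin{lemma}\label{sym}
If $S^2=\id$, then every cocycle $\eta$ is a direct summand of a cocycle that can be completed.
\end{lemma}

\begin{proof}
Define $\psi$ by the matrix equations $\psi(v)=-\eta(v)^*\eta(v)$ for $v=u^\alpha$. They then hold for all corepresentations $v$. For $v\otimes w$, by \eqref{XY}, they say that
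$$
\psi(ab)=\psi(a)\e(b)+\e(a)\psi(b)+\ip{\eta(a^*)}{\eta(b)}+\ip{\eta(S(b)^*)}{\eta(S(a))}
$$
for $a=v_{ij}$ and $b=w_{kl}$, hence for all $a,b\in A$. The map $\kappa(a):=S(a)^*=S(a^*)$ is a conjugate-linear $*$-automorphism of $A$ with $\e\circ\kappa=\bar\e$. So $\eta':=\overline{\eta\circ\kappa}$ is a cocycle for the representation $\overline{\pi\circ\kappa}$ on the conjugate Hilbert space. The displayed formula shows that $\psi$ completes $\eta\oplus\eta'$.
\end{proof}

\begin{cor}\label{strict}
The following are equivalent:
\begin{enumerate}
\item Every generating functional on $\G$ is the sum of a gaussian one and a jump part.
\item Every completely non-gaussian cocycle on $\G$ is approximately inner.
\item $H^1(\pi)=0$ for every finite-dimensional irreducible representation $\pi\ne\e$ of the Hopf $*$-algebra of $\K$; that is, $\cE=\{\e\}$.
\end{enumerate}
\end{cor}

\begin{proof}
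For a finite-dimensional representation, approximately inner cocycles are coboundaries. So (2) implies (3). By Theorems \ref{dec} and \ref{main}, (3) implies (2) and (1).

Assume (1), and let $\eta$ be a cocycle for $\pi$ as in (3). Lemma \ref{sym}, applied to $\K$, gives a generating functional on $\G$ that completes $\eta\oplus\eta'$. By (1), the same functional completes a cocycle $\eta_1\oplus\eta_2$, where $\eta_1$ belongs to a multiple of $\e$ and $\eta_2$ is approximately inner. Both triples contain the GNS-triple, so $\eta=W_1\eta_1+W_2\eta_2$ with bounded intertwiners $W_1,W_2$. As $\pi\ne\e$, we have $W_1=0$. So $\eta$ is approximately inner, hence a coboundary.
\end{proof}

\section{The case of deformations of Lie groups}\label{secE}

If $\G$ has the fusion rules and the dimension function of a compact Lie group $G$, then $D(\G)=D(G)=\dim G$. So Theorem \ref{main} applies to $\G$ and to all of its closed quantum subgroups. It remains to find $\cE$, which may be done on $\K$. We shall use that, for every cocycle,
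\begin{equation}\label{comm}
\pi(c)\eta(a)=\pi(a)\eta(c)\qquad\text{if $a,c\in K_1$ commute.}
\end{equation}
In particular, an exceptional representation vanishes on every $c\in K_1$ that commutes with the whole algebra. Indeed, $\pi(c)$ is a scalar, and if it is nonzero, then $\eta=\partial(\eta(c)/\pi(c))$.

\subsection{Classical Kac parts}

The last observation and Corollary \ref{strict} give:

\begin{cor}\label{classical}
If $\K$ is a classical group, then $\cE=\{\e\}$. Every generating functional on $\G$ is then uniquely of the form $\psi_G+\psi_\nu$, with $\psi_G$ a gaussian functional of the Lie group $\K$ and $\nu$ a Khintchine functional. Moreover, $\G$ has {\normalfont(NC)} and {\normalfont(LK)}.
\end{cor}

For a simply connected semisimple compact Lie group $G$ and $0<q<1$, the Kac part of $G_q$ is the maximal torus \cite[Lemma 4.10]{Tom}. The same is true for the twists of $G_q$ in \cite[Section 3]{NY}. By the main result of \cite{NY}, these include all non-Kac quantum groups with the fusion rules and dimensions of $SU(N)$. The corollary applies to all of them and to their closed quantum subgroups.

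\begin{remark}
For $SU_q(N)$ and $U_q(N)$ with $0<|q|<1$, the off-diagonal entries of the defining corepresentation lie in $J$, so $\K$ is the diagonal torus. We recover the Hunt formula of \cite{FKLS}. If $\pi_\nu$ factors through a quantum subgroup, then so does $\eta_f$, and $\psi_\nu$ agrees on $K_2$ with a jump part of that subgroup. The finer decomposition in \cite{FKLS} thus corresponds to splitting $\pi_\nu$ along the chain $SU_q(2)\subset\dots\subset SU_q(N)$.
\end{remark}

\subsection{Skew-commutative Kac parts}

Let $(\theta_{ik})$ be a hermitian matrix with entries of modulus one and $\theta_{ii}=1$. We call a quantum group \hl{skew-commutative} if its $*$-algebra is generated by the entries of a corepresentation $v$ with
\begin{equation}\label{skew}
v_{ij}v_{kl}=\theta_{ik}\bar\theta_{jl}\,v_{kl}v_{ij},\qquad v_{ij}v_{kl}^*=\bar\theta_{ik}\theta_{jl}\,v_{kl}^*v_{ij}.
\end{equation}
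Ordering monomials shows that the growth is polynomial. Rieffel deformations of compact Lie groups along a torus \cite{Wang} are examples, and so are their closed quantum subgroups. A character is \hl{diagonal} if it has the form $v_{kl}\mapsto t_k\delta_{kl}$.

\begin{prop}\label{skewprop}
If $\K$ is skew-commutative, then every exceptional representation is a diagonal character with $t_k=\bar\theta_{ik}\theta_{jk}$ for some $i,j$ and all $k$. Moreover, $\G$ has {\normalfont(LK)}.
\end{prop}

\begin{proof}
We may assume $\G=\K$. Each $v_{ij}^*v_{ij}$ commutes with $A$, so an exceptional representation kills all $v_{ij}$ with $i\ne j$. The $v_{kk}$ and their adjoints commute, so the representation is a diagonal character $t$.

Let $\eta$ be a cocycle for a multiple of a diagonal character $t$. Apply $\eta$ to \eqref{skew} with $k=l$, and use \eqref{adj}. We get
\begin{equation}\label{off}
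\eta(v_{ij})=\theta_{ik}\bar\theta_{jk}\,t_k\,\eta(v_{ij})\quad(i\ne j,\text{ all }k),\qquad\eta(v_{ji}^*)=-\bar t_i\,\eta(v_{ij})\quad(\text{all }i,j).
\end{equation}
If $t\ne\e$, then \eqref{comm} gives a vector $f$ with
\begin{equation}\label{diag}
\eta(v_{kk})=(t_k-1)f\qquad\text{for all }k.
\end{equation}
So $\eta=\partial f$ unless $\eta(v_{ij})\ne0$ for some $i\ne j$. Now \eqref{off} proves the first claim.

Call $v_{ij}$ \emph{neutral} if $\theta_{ik}=\theta_{jk}$ for all $k$. By \eqref{skew}, the neutral entries generate a commutative unital $*$-algebra $A^0$. Let $(\pi,\eta,\psi)$ be a triple with $\pi(I)=0$. The bilinear form $\ip{\eta(a^*)}{\eta(b)}=\psi(ab)$ is symmetric on $A^0\cap K_1$. By \eqref{off} and \eqref{diag}, the isotypic component of $\eta$ for a character $t\ne\e$ agrees on $A^0$ with a coboundary $\partial f$. It contributes the symmetric form $\|f\|^2t(a)t(b)$. Hence the form of the gaussian component $\eta_1$ is symmetric on $A^0\cap K_1$.

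Now $\eta_1$ vanishes on $K_2$ and, by \eqref{off}, on the non-neutral entries and their adjoints. Together with $A^0\cap K_1$, these span $K_1$. So $\ip{\eta_1(a^*)}{\eta_1(b)}$ is symmetric on $K_1$. A cocycle for a multiple of $\e$ with this symmetry can be completed \cite[Proposition 5.1.11]{Sch}. Corollary \ref{props} gives (LK).
\end{proof}

\subsection{The quantum groups $SU_{-1}(N)$ and $U_{-1}(N)$}

Let $N\ge2$. For $q=-1$, the defining relations (see \cite[Section 2.6]{FKLS}) say the following about the fundamental matrix $v$. Two distinct entries anticommute if they share a row or a column, and commute otherwise. The quantum determinant, which is the permanent of $v$, is $1$ for $SU_{-1}(N)$ and invertible for $U_{-1}(N)$. The involution is the one that makes $v$ unitary. Thus \eqref{skew} holds with $\theta_{ik}=-1$ for $i\ne k$, and $S^2=\id$.

For $i<j$, let $\tau_{ij}$ be the diagonal character with $t_i=t_j=-1$ and $t_k=1$ otherwise. By \eqref{off} and \eqref{diag}, a cocycle for a multiple of $\tau_{ij}$ is determined by the three vectors
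$$
x=\eta(v_{ij}),\qquad y=\eta(v_{ji}),\qquad z=\eta(v_{ii}).
$$
It is a coboundary if and only if $x=y=0$.

\begin{lemma}\label{three}
Every triple $(x,y,z)$ comes from a cocycle. This cocycle can be completed if and only if $\|x\|=\|y\|$.
\end{lemma}

\begin{proof}
By \eqref{off}, $\eta(v_{ij}^*)=y$. Since $v_{ij}$ is normal, the condition $\|x\|=\|y\|$ is necessary.

Let $x,z\in\C$. On $\C^2$ with basis $e_0,e_1$, let $\sigma_3=\operatorname{diag}(1,-1)$ and let $\sigma_1$ exchange $e_0$ and $e_1$. For small real $s$, put
$$
\pi_s(v_{ii})=\pi_s(v_{jj})=\sqrt{1-s^2|x|^2}\,\sigma_3,\qquad\pi_s(v_{ij})=sx\,\sigma_1,\qquad\pi_s(v_{ji})=s\bar x\,\sigma_1,
$$
and $\pi_s(v_{kl})=\delta_{kl}1$ for the other entries. The commutation relations hold, the permanent is $1$, and $\pi_s(v)$ is unitary. So $\pi_s$ is a representation, with $\pi_0=\e\oplus\tau_{ij}$. Put $f(s)=e_0/s-ze_1/2$. As $s\to0$, the vectors $(\pi_s(a)-\e(a))f(s)$ converge for all $a\in A$. The limit is a cocycle for $\pi_0$ that maps the generators into $\C e_1$. It is therefore a cocycle for $\tau_{ij}$, and its triple is $(x,\bar x,z)$. It is completed by $\lim_{s\to0}\ip{f(s)}{\pi_s(\cP(\cdot))f(s)}$.

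These triples span $\C^3$, which proves the first claim. Multiplying by a phase, we see that every scalar triple with $|x|=|y|$ can be completed. For vectors with $\|x\|=\|y\|$, the hermitian operator $|x\rangle\langle x|-|y\rangle\langle y|$ on the span of $x,y,z$ has trace zero. Hence it has zero diagonal in some orthonormal basis. In that basis, the cocycle is a direct sum of scalar ones with $|x|=|y|$.
\end{proof}

Let $\mathcal B$ be the cone of positive semidefinite complex $3\times3$-matrices $B$ with $B_{11}=B_{22}$. For $B\in\mathcal B$, take the cocycle whose triple $(x,y,z)$ has Gram matrix $B$. We denote by $\psi_{ij}^B$ its unique completion with $\psi^B_{ij}\circ\cP=\psi^B_{ij}$.

\begin{thm}\label{minus}
Let $\G$ be $SU_{-1}(N)$ or $U_{-1}(N)$, $N\ge2$. Then $\cE=\{\e\}\cup\{\tau_{ij}:i<j\}$ and $\dim H^1(\tau_{ij})=2$. The generating functionals on $\G$ are parametrized one-to-one as
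$$
\psi~=~\psi_G+\sum_{i<j}\psi_{ij}^{B(i,j)}+\psi_\nu
$$
by a gaussian functional $\psi_G$ of the diagonal torus, matrices $B(i,j)\in\mathcal B$, and a Khintchine functional $\nu$. The quantum group $\G$ has {\normalfont(LK)}, but not {\normalfont(NC)}.
\end{thm}

\begin{proof}
The first and the last statement follow from Proposition \ref{skewprop} and Lemma \ref{three}. By Theorem \ref{main}, it remains to consider a quasi-gaussian $\psi$ with GNS-cocycle $\eta$. Let $B(i,j)$ be the Gram matrix of the triple of the $\tau_{ij}$-isotypic component of $\eta$. This is the only possible choice of $B(i,j)$. By \eqref{off}, no other component contributes to $\eta(v_{ij})$ or to $\eta(v_{ij}^*)$. Hence
$$
B(i,j)_{11}=\psi(v_{ij}^*v_{ij})=\psi(v_{ij}v_{ij}^*)=B(i,j)_{22}.
$$
The difference $\psi_G:=\psi-\sum_{i<j}\psi_{ij}^{B(i,j)}$ completes the gaussian component $\eta_1$ of $\eta$, so it is a gaussian generating functional. By \eqref{off}, $\eta_1$ vanishes on the $*$-ideal generated by the off-diagonal entries. For $i\ne j$ we then get $2\psi_G(v_{ij})=\psi_G(v_{ij}v_{ii}+v_{ii}v_{ij})=0$. So $\psi_G$ vanishes on that ideal too, which means that it lives on the diagonal torus.
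\end{proof}

Here $\dim H^1(\e)$ is the dimension of the torus. So the sum in Theorem \ref{count} is $N^2-1$ for $SU_{-1}(N)$ and $N^2$ for $U_{-1}(N)$, and the bound is attained.

\section{Final remarks and open problems}\label{secF}

\begin{enumerate}
\item
\emph{Subexponential growth is not enough.} Let $A=\C\Gamma$, where $\Gamma$ is Grigorchuk's infinite, finitely generated torsion group of subexponential growth \cite{Gri}. Finitely generated linear torsion groups are finite, so every finite-dimensional affine action of $\Gamma$ has a fixed point. Thus $H^1(\pi)=0$ for all finite-dimensional $\pi$, and the only quasi-gaussian functional is $0$. But $\Gamma$ does not have property (T), so it has a cocycle that is not approximately inner \cite[Theorem 6.1]{Sha00}. As in the proof of Corollary \ref{strict}, Lemma \ref{sym} turns it into a generating functional that is not a jump part.

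\item
\emph{Polynomial growth does not imply} (LK). So, in general, no gaussian part can be split off from $\psi_Q$ in Theorem \ref{main} so as to leave a completely non-gaussian rest. Let $\Gamma$ consist of the triples $g=(z,k,U)$ with $z\in\Z[\mathrm i]^2$, $k\in\Z$ and $U=\operatorname{diag}(1,\pm1)$, with product
$$
gg'=\bigl(z+Uz',\,k+k'+\operatorname{Im}\ip z{Uz'},\,UU'\bigr).
$$
This group is virtually nilpotent, with growth of degree $6$. On $\C\Gamma$,
$$
\pi(g)=U,\qquad\eta(g)=z,\qquad\psi(g)=-\tfrac12\|z\|^2-\mathrm ik
$$
is a Sch\"urmann triple with gaussian component $\eta_1(g)=z_1$. A completion $\psi_1$ of $\eta_1$ would satisfy $\psi_1(gg')=\psi_1(g)+\psi_1(g')-\bar z_1z_1'$. Put $a_j=(e_j,0,1)$, $b_j=(\mathrm ie_j,0,1)$ and $c=(0,2,1)$, so that $a_jb_j=cb_ja_j$. For $j=1$ this gives $\psi_1(c)=-2\mathrm i$, and for $j=2$ it gives $\psi_1(c)=0$, a contradiction.

\item
Is $6$ the least degree of growth at which (LK) can fail?

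\item
Does (LK) hold for every compact quantum group with the fusion rules and dimensions of a compact connected Lie group? By Corollary \ref{props}, this is a question about finitely many finite-dimensional representations of the Kac part. We have settled it only when the Kac part is skew-commutative.
\end{enumerate}

\end{document}
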